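# The Complexity of Approximating Stochastic and Random-Turn Energy Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how hard it is to approximate the probability of winning an energy game with chance moves. This model includes random-turn energy games, one-counter Markov decision processes and solvency games. The known algorithms, which date from 2011, take exponential time even for one player, unit weights and a constant error. We give a deterministic algorithm that approximates the value of every one-player game within $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$. Weights, probabilities and the initial credit may all be written in binary. We also show that the dependence on $1/\varepsilon$ cannot be made polylogarithmic unless $\mathbf{P}=\mathbf{PSPACE}$. With $\varepsilon$ in binary and weights in unary, approximation is **PSPACE**-complete for one-player, two-player and random-turn games. With weights also in binary, it is **EXPTIME**-complete for the latter two.

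## 1 Introduction

Energy games model systems that must never exhaust a resource. Two players move a token through a weighted graph, and $\mathsf{Max}$ wins if her initial credit plus the accumulated weight stays non-negative. Chance may enter through random nodes, or through randomised control, where a coin decides who moves. The basic problem is then to compute the probability with which $\mathsf{Max}$ can win.

Bahmani et al. [1] studied this problem when the owner of each node is drawn only once. In classic *random-turn games* the owner is drawn afresh at every visit. For reachability and parity objectives, this gives a finite stochastic game of polynomial size. For energy objectives, the winning probability and the best move depend on the current energy level, so the game has infinitely many states. The one-player case already contains the termination problem for one-counter Markov decision processes (MDPs) [6]. It also contains solvency games [3], in which a gambler chooses among finitely many bets to avoid ruin.

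Brázdil, Brožek, Etessami and Kučera [5] proved that these values can be approximated. For unit weights, they cut off the energy at an exponential level and solve the resulting finite game. This takes exponential time for one player and nondeterministic exponential time for two. The following example shows why no smaller cut-off works.

**Example 1.** Take a random-turn game with nodes $s,p,m$ of weights $0,+1,-1$. Node $s$ has edges to $p$ and $m$, which both lead back to $s$. $\mathsf{Max}$ wins the toss at $s$ with probability $\frac12+\mu$. She always moves to $p$, and $\mathsf{Min}$ always moves to $m$. With credit $c$, she wins with probability
$$1-\Big(\frac{1-2\mu}{1+2\mu}\Big)^{c+1}.$$
For $\mu=2^{-k}$ and $c=2^k$, the input has $O(k)$ bits and the value tends to $1-e^{-4}$. The relevant energy levels are of order $2^k$, and ruin typically takes on the order of $4^k$ steps. We therefore cannot list the energy levels, and we cannot afford an inverse-polynomial rounding error at each step. ∎

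**Our Contributions.** Our main result is a fully polynomial additive approximation scheme for one-player games (Theorem 8). It applies whichever player is present, and it allows binary weights. In particular, it approximates the maximal and minimal termination probabilities of one-counter MDPs, and the optimal ruin probabilities of solvency games, in polynomial time. It also yields $\varepsilon$-optimal strategies that are computable in polynomial time from the history of the play.

The scheme relaxes the infinite linear program of the MDP. It imposes only local averages of the constraints, at all scales, around a few energy levels. The solution of the relaxation tells us which levels to add next.

For two players, we prove that an exponential number of steps determines the value up to an exponentially small error (Theorem 4). Together with matching lower bounds, this settles the complexity of high-precision approximation (Theorem 13).

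| Games | Weights | $1/\varepsilon$ in unary | $\varepsilon$ in binary |
|---|---|---|---|
| one-player | unary | in **P** | **PSPACE**-complete |
| one-player | binary | in **P** | **PSPACE**-hard, in **EXPTIME** |
| two-player or random-turn | unary | in **PSPACE** | **PSPACE**-complete |
| two-player or random-turn | binary | in **EXPTIME** | **EXPTIME**-complete |

It is remarked in [1] that random-turn games inherit an $\mathbf{NP}\cap\mathbf{coNP}$ bound from stochastic games. By the last row, this does not extend to winning probabilities for energy objectives, unless $\mathbf{NP}=\mathbf{EXPTIME}$.

**Related Work.** Qualitative termination problems were solved in [4,6]. With no players and unit weights, termination probabilities can be approximated in time polynomial in the input size and $\log(1/\varepsilon)$ [20]. With one player, exact comparison with a threshold is at least as hard as the Positivity problem [18], and optimal strategies can be aperiodic even in solvency games [11]. Exact problems with a binary horizon or budget are also known to be hard [2,12], as is approximating the optimal expected termination *time* [7]. The recent quasipolynomial algorithm for finite stochastic games [17] makes the two-player algorithm of [5] deterministic, but leaves it exponential. We know of no earlier subexponential approximation algorithm for one-counter MDPs.

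Several ingredients come from elsewhere. Monotone value functions are compressed by rounding in approximation schemes for dynamic programs with polynomially many stages [13]. Averaging translates of a solution to a convex Bellman equation is a technique of Krylov [15]. Our argument at a point of maximal error follows comparison proofs for viscosity solutions [8]. The potentials in the appendix adapt the martingales of [5]. The encoding of quantifiers in Section 5 is in the style of [9,16].

## 2 Preliminaries

**Stochastic Energy Games.** A game $G$ consists of a finite directed graph $(V,E)$ without dead ends, weights $w\colon V\to\mathbb Z$, and a partition of $V$ into nodes $V_0$ of $\mathsf{Max}$, nodes $V_1$ of $\mathsf{Min}$ and random nodes $V_r$. Each random node carries a rational distribution over its successors.

A *configuration* is a pair $(v,e)\in V\times\mathbb Z$. It is *ruined* if $e<0$, and then the play stops. Otherwise the owner of $v$, or chance, selects a successor $u$, and the play moves to $(u,e+w(v))$. $\mathsf{Max}$ wins if ruin never occurs.

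We put $n=|V|$ and $W=\max(1,\max_v|w(v)|)$. We write $q\le 1$ for the least positive transition probability and $\|G\|$ for the bit size of $G$. A *choice* at $v$ is the distribution of $v$ if $v$ is random, and a point mass on any successor otherwise.

**Special Cases.** A game is *one-player*, or an MDP, if $V_0$ or $V_1$ is empty. One-counter MDPs and solvency games take this form once their counter updates are placed on intermediate nodes.

In a *random-turn game*, each node $v$ has a rational number $\mathsf t(v)\in(0,1)$. At every visit, $\mathsf{Max}$ moves with probability $\mathsf t(v)$ and $\mathsf{Min}$ moves otherwise. We view $v$ as a random node followed by two controlled nodes of weight $0$.

**Values.** Let $r(v,e)$ be the probability of ruin under optimal play, and let $\mathrm{val}=1-r$. Let $r^t(v,e)$ be the value of ruin within $t$ steps. For $0<\gamma<1$, let $r_\gamma$ be the value of the payoff $\gamma^\tau$ to $\mathsf{Min}$, where $\tau$ is the time of ruin. It is the unique bounded solution of
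$$
r_\gamma(v,e)=\begin{cases}1&\text{if }e<0,\\ \gamma\,\operatorname{opt}_a\sum_u a(u)\,r_\gamma(u,e+w(v))&\text{if }e\ge0.\end{cases}\tag{1}
$$
Here $a$ ranges over the choices at $v$, and opt is a minimum on $V_0$ and a maximum elsewhere. We use the following standard facts. The function $r$ satisfies (1) with $\gamma=1$. All three functions are non-increasing in $e$, and
$$
r^t\uparrow r,\qquad \gamma^t r^t\le r_\gamma\le r,\qquad r_\gamma(v,e)\le\gamma^{e/W}\ \ (e\ge0).\tag{2}
$$

**The Approximation Problem.** Given $G$, a node $v_0$, a credit $c\in\mathbb N$ in binary and $\varepsilon\in(0,1)$, the task is to compute $\mathrm{val}(v_0,c)$ within $\varepsilon$. We may assume that $\varepsilon$ is a power of $\frac12$. Completeness statements refer to the gap version: given also $\theta$, distinguish $\mathrm{val}(v_0,c)\ge\theta+\varepsilon$ from $\mathrm{val}(v_0,c)\le\theta-\varepsilon$.

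We call a quantity *exponential* if it is at most $2^{\pi(\|G\|+\log(c+2)+\log(1/\varepsilon))}$ for a fixed polynomial $\pi$.

**End Components.** An *end component* of an MDP is a non-empty finite set of choices with two properties: every successor of one of these choices carries a choice of the set, and the resulting graph is strongly connected.

**Known Results.** Let $\mathit{Down}$ be the event that the accumulated weight of an unstopped play has limit inferior $-\infty$. Let $\nu(v)$ be its probability under optimal play from $v$, when $\mathsf{Min}$ tries to achieve it.

**Fact 2** ([4]; see also [5, Section 3]). *For the objective $\mathit{Down}$, both players have pure strategies that depend only on the current node and are optimal from every node.*

This is stated there for weights in $\{-1,0,1\}$. The general case follows by replacing weights with paths.

**Fact 3** ([10, Chapter 6]). *For rational polytopes given with their dimension and a bound on the bit size of each vertex, or of each defining inequality, exact linear optimisation and separation reduce to each other in polynomial time. The two kinds of bound are polynomially related.*

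Finally, a univariate rational polynomial can be minimised over the integers of an interval in polynomial time, by isolating the real roots of its derivative.

## 3 An Exponential Horizon

In this section we show that only exponentially many steps matter. This does not follow from cutting off the energy, because a general stochastic game with exponentially many states can need doubly exponentially many steps.

**Theorem 4.** *In every stochastic energy game, $r^t(v_0,c)\ge r(v_0,c)-\varepsilon$ for some exponential $t$.*

We begin with two elementary tools.

**Lemma 5.**

*(a) In an MDP with positive probabilities at least $q$, let $S$ be a set of choices that lie at no more than $n$ states and contain no end component. From any history and under any strategy, a choice outside $S$ is made within $n+1$ steps with probability at least $q^n$.*

*(b) Let $X$ be a submartingale with values in $[0,H]$, stopped at time $\tau$. Suppose that from any history before $\tau$, with probability at least $p$, the next $n+1$ steps contain $\tau$ or an increment of absolute value at least $b$. Then $\mathbb E\tau\le (n+1)(1+H^2/b^2)/p$.*

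*Proof.* (a) Every non-empty set $Y$ of the given states contains a state at which each choice from $S$ has a successor outside $Y$. Otherwise $S$ would contain an end component. Removing such states one by one numbers them from $1$ to at most $n$. Give all other states the number $0$. Every choice in $S$ now has a successor with a smaller number, and the claim follows.

(b) We have $X_{k+1}^2-X_k^2=(X_{k+1}-X_k)^2+2X_k(X_{k+1}-X_k)$, and the last term has non-negative expectation. So the expected sum of squared increments is at most $H^2$. Cut time into blocks of $n+1$ steps. The expected number of blocks that contain $\tau$ or a large increment is at most $1+H^2/b^2$. Each block begun before $\tau$ is of this kind with probability at least $p$. ∎

The next lemma compares ruin with $\mathit{Down}$. Part (a) is proved in [5] for unit weights. We prove both parts for binary weights in Appendix A.

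**Lemma 6.** *There are exponential integers $N\ge1$ and $t$ such that, for all $v$, (a) $r(v,N)\le\nu(v)+\varepsilon$ and (b) $r^t(v,c)\ge\nu(v)-\varepsilon$.*

It remains to bound the time spent where $r$ is noticeably larger than $\nu$. We tilt the value function to make it strictly monotone there. A narrow band of values then contains at most $n$ configurations.

*Proof of Theorem 4.* Take $N$ from Lemma 6(a) and put $\eta=\varepsilon/N$. By (2), some $\gamma<1$ satisfies $r_\gamma(v_0,c)\ge r(v_0,c)-\varepsilon$. We need no bound on this $\gamma$. Define
$$P(v,e)=\max_{0\le k\le N}\big(r_\gamma(v,e+k)+k\eta\big),$$
where $k$ is an integer. The function $P$ takes values in $[0,1+\varepsilon]$ and is non-increasing in $e$. Call $(v,e)$ *open* if $e\ge0$ and $P(v,e)>\nu(v)+2\varepsilon$.

Let $(v,e)$ be open and let $k$ attain the maximum. Then $r_\gamma(v,e+k)>\nu(v)+\varepsilon$. Since this number is positive and $\gamma<1$, equation (1) gives
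$$P(v,e)<\operatorname{opt}_a\sum_u a(u)P(u,e+w(v)).\tag{3}$$
Moreover, $e+k<N$ by Lemma 6(a). So $k+1$ is admissible in the definition of $P(v,e-1)$, and
$$P(v,e-1)\ge P(v,e)+\eta.\tag{4}$$

Let $\mathsf{Min}$ move to a fixed successor of largest $P$ until the first time $\tau$ at which the configuration is not open. By (3), $P$ is a submartingale up to $\tau$, whatever $\mathsf{Max}$ does. The remaining choices at open configurations contain no end component, since (3) would fail at its configuration of largest $P$.

Fix an open configuration $z$. By (4), each node has at most one open configuration whose $P$-value differs from $P(z)$ by less than $\eta/2$. By Lemma 5(a), the play leaves these configurations within $n$ steps with probability at least $q^n$. It has then either stopped or made an increment of absolute value at least $\eta/(2n)$. By Lemma 5(b) and Markov's inequality, $\Pr(\tau>t_1)\le\varepsilon$ for an exponential $t_1$ that does not depend on the strategy of $\mathsf{Max}$.

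Let $U=1$ if the configuration at time $\tau$ is ruined, and $U=\nu(v_\tau)$ otherwise. At that time $P\le U+2\varepsilon$. Optional stopping gives
$$\mathbb E[U;\ \tau\le t_1]\ \ge\ P(v_0,c)-2\varepsilon-(1+\varepsilon)\varepsilon\ \ge\ r(v_0,c)-5\varepsilon.$$
If $\tau\le t_1$, the energy at time $\tau$ is at most $c+Wt_1$, which is exponential. $\mathsf{Min}$ now switches to the strategy from Lemma 6(b) for this credit. Ruin then occurs within exponentially many steps with probability at least $r(v_0,c)-6\varepsilon$. Rescaling $\varepsilon$ completes the proof. ∎

Apply the theorem with $\varepsilon/2$ and set $\gamma=1-\varepsilon/(2t)$. Then (2) gives the following.

**Corollary 7.** *In time polynomial in $\|G\|$, $\log(c+2)$ and $\log(1/\varepsilon)$, one can compute a rational $\gamma<1$ with $0\le r(v_0,c)-r_\gamma(v_0,c)\le\varepsilon$.*

## 4 An Approximation Scheme for One-Player Games

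We first state our main result. Sections 4.1 and 4.2 define and solve a relaxation, and Section 4.3 shows how to refine it.

**Theorem 8.** *Given a one-player stochastic energy game with binary weights and probabilities, a deterministic algorithm computes $\mathrm{val}(v_0,c)$ within $\varepsilon$ in time polynomial in $\|G\|$, $\log(c+2)$ and $1/\varepsilon$. The same holds for $r_\gamma(v_0,c)$, in time that is also polynomial in the bit size of $\gamma$.*

By Corollary 7, it suffices to prove the second statement.

### 4.1 Smoothing the Value Function

We bring both kinds of one-player game into a common form. If $V_1=\emptyset$, put $g(v,x)=1-r_\gamma(v,x)$, $x_0=c$ and
$$
TF(v,x)=\begin{cases}0&\text{if }x<0,\\ 1-\gamma+\gamma\max_a\sum_u a(u)F(u,x+w(v))&\text{if }x\ge0.\end{cases}
$$
Otherwise $V_0=\emptyset$, and we put $g(v,x)=r_\gamma(v,-x-1)$, $x_0=-c-1$ and
$$
TF(v,x)=\begin{cases}\gamma\max_a\sum_u a(u)F(u,x-w(v))&\text{if }x<0,\\ 1&\text{if }x\ge0.\end{cases}
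$$

A *profile* is a function $V\times\mathbb Z\to[0,1]$ that is non-decreasing in its second argument. In both cases $g$ is a profile, $Tg=g$, and our task is to approximate $g(v_0,x_0)$.

The operator $T$ is monotone and convex, and it is a $\gamma$-contraction in the supremum norm. The value $TF(v,x)$ depends only on values $F(u,y)$ with $|y-x|\le W$.

Let $J\ge1$ be the least integer with
$$\frac{2^J}{J+2}\ge\frac{2W(c+1)}{\varepsilon(1-\gamma)},$$
and put
$$\delta=\frac{\varepsilon}{J+2},\qquad \alpha=2^{-J},\qquad L=4J+4 .$$
Then $J$, $L$ and $1/\delta$ are polynomially bounded, and
$$2\alpha W\le(1-\gamma)\delta,\qquad \alpha|x_0|\le\delta.\tag{5}$$

For $1\le j\le J$ and $d=2^j$, define a polynomial $\varphi_j$ and an averaging operator $\Phi_j$ by
$$
\varphi_j(s)=\frac{\big(s(d-s)\big)^L}{\sum_{k=0}^{d}\big(k(d-k)\big)^L},\qquad
\Phi_jF(v,x)=\sum_{y=x}^{x+d}\varphi_j(y-x)F(v,y).
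$$

We also need a version whose range of summation changes only rarely with $x$. Partition $\mathbb Z$ into *$j$-blocks* of $\lceil d/8\rceil$ consecutive integers. For $x$ in the block $[b,b']$, put
$$\Psi_jF(v,x)=\sum_{y=b}^{b'+d}\varphi_j(y-x)F(v,y).$$
On each block, $\Psi_jF(v,\cdot)$ is a polynomial of degree at most $2L$. Let $\Phi_0$ and $\Psi_0$ be the identity, with singletons as $0$-blocks.

**Lemma 9.** *For every profile $F$ and $0\le j\le J$:*

*(a) if $j<J$, then $\Phi_{j+1}F(v,x-2^{j+1})\le\Phi_jF(v,x)$;*

*(b) $|\Psi_jF-\Phi_jF|\le\alpha/4$;*

*(c) $T\Phi_jg\le\Phi_jg$.*

*Proof.* (a) The left side averages values of $F(v,\cdot)$ at points at most $x$. The right side averages values at points at least $x$.

(b) Let $j\ge1$. The two sums differ in at most $d$ terms. In each of them $s=y-x$ lies in $[-d/8,0]\cup[d,9d/8]$, so $|s(d-s)|\le 9d^2/64$. The denominator of $\varphi_j$ is at least $(d^2/4)^L$. The difference is therefore at most $2^J(9/16)^L\le 2^{-J-2}$.

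(c) For $s\ge0$, let $g_s(v,x)=g(v,x+s)$. If $x$ and $x+s$ are both negative or both non-negative, then $Tg_s(v,x)=g_s(v,x)$. If $x<0\le x+s$, then $Tg_s(v,x)=0$ under the first definition of $T$, and $g_s(v,x)=1$ under the second. Hence $Tg_s\le g_s$. Finally, $\Phi_jg$ is a convex combination of the functions $g_s$, and $T$ is convex. ∎

### 4.2 The Relaxation

Let $A\subseteq[-2^{J+1},2^{J+1}]$ be a set of integers with $0\in A$. We call its elements *anchors*. Let $\mathcal K(A)$ be the set of profiles $F$ that satisfy
$$
T\Psi_jF(v,x)\le\Psi_jF(v,x)+\alpha/2\tag{6}
$$
for all $v$, all $0\le j\le J$ and all $x$ within distance $2^{j+1}$ of an anchor.

By Lemma 9(b,c), we have $g\in\mathcal K(A)$. By Lemma 9(b), every $F\in\mathcal K(A)$ satisfies
$$T\Phi_jF(v,x)\le\Phi_jF(v,x)+\alpha\tag{7}$$
for the same $v$, $j$ and $x$.

Our estimate of $g$ is
$$
f_A(v,x)=\min_{0\le j\le J}\ \min_{F\in\mathcal K(A)}\big(\Phi_jF(v,x)+(J-j)\delta\big).\tag{8}
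$$
The minimum is attained, since only finitely many values of $F$ matter. The function $f_A$ is a profile, and it can only increase when anchors are added. Taking $F=g$ and $j=0$ gives
$$f_A\le g+J\delta.\tag{9}$$

The term $(J-j)\delta$ in (8) penalises fine scales. As a result, a fine scale can be optimal only where $f_A$ itself is steep, and such places can be found by binary search.

**Lemma 10.** *For $|x|\le2^{J+1}$, the number $f_A(v,x)$ can be computed exactly in time polynomial in $\|G\|$, $J$, $|A|$ and the bit size of $\gamma$.*

*Proof.* We solve one linear program for each $j$ in (8). These programs have exponentially many variables and constraints, so we first reduce their dimension.

For an interval $Y$, call the numbers $\sum_{y\in Y}y^kF(u,y)$, with $u\in V$ and $0\le k\le2L$, the *moments* of $F$ on $Y$. On a block, the coefficients of the polynomial $\Psi_jF(u,\cdot)$ are linear in the moments on one interval. For each anchor, scale and node, (6) refers to $O(1)$ blocks. The objective is linear in the moments on one further interval. Thus constraints and objective depend only on a vector $\mu(F)$ of polynomially many moments. Their coefficients have polynomial bit size and can be computed from the formulas for power sums.

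Let $Q=\{\mu(F):F\text{ is a profile}\}$. On a finite range, each $F(u,\cdot)$ is a convex combination of step functions $\mathbf 1[y\ge s]$. So $Q$ is a polytope whose vertices have polynomial bit size. To optimise a linear function over $Q$, we choose the best step $s$ separately for each $u$. The objective is piecewise polynomial in $s$, with polynomially many pieces of degree at most $2L+1$, so this takes polynomial time. By Fact 3, we can also separate over $Q$ in polynomial time.

Next, fix a rational vector $\mu$, an anchor, a scale, a node and a choice at that node. The slack of the corresponding linear constraint in (6) is piecewise polynomial in $x$, with $O(1)$ pieces. We can therefore find a violated constraint, if there is one, in polynomial time.

This gives a separation algorithm for the intersection of $Q$ with the constraints (6). That intersection contains $\mu(g)$ and is defined by inequalities of polynomial bit size. By Fact 3 again, we can optimise over it. ∎

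### 4.3 Finding the Anchors

The algorithm is as follows.

1. Start with $A=\{0\}$.
2. Repeat $\lceil 2/\delta\rceil$ times. For each node $v$ and each integer $1\le i\le2/\delta$, find by binary search the least $x\in[-2^{J+1},2^{J+1}]$ with $f_A(v,x)\ge i\delta/2$, if it exists. Then add all these points to $A$.
3. Return $f_A(v_0,x_0)$.

We measure how far the estimate lies below $g$ by
$$\operatorname{err}(A)=\sup_{v,x}\big(g(v,x)-f_A(v,x)-\alpha|x|\big).$$

**Lemma 11.** *If one round turns $A$ into $A'$, then $\operatorname{err}(A')\le\max\{\delta,\ \operatorname{err}(A)-\delta/2\}$.*

*Proof.* Write $f=f_A$, $f'=f_{A'}$, $E=\operatorname{err}(A)$ and $E'=\operatorname{err}(A')$. Recall that $f\le f'$. Suppose that $E'>\delta$ and $E'>E-\delta/2$.

Since $E'>0$ and $g-f'\le1$, the supremum defining $E'$ is attained at some $(v,x)$ with $|x|<2^J$. Choose $j$ and $F\in\mathcal K(A')$ with
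$$f'(v,x)=\Phi_jF(v,x)+(J-j)\delta .$$

We first show that $x$ is within distance $2^{j+1}$ of $A'$. For $j=J$ this holds because $0\in A'$. Let $j<J$. The definitions of $E$ and $E'$ give
$$f(v,x)\ \ge\ g(v,x)-\alpha|x|-E\ =\ f'(v,x)+E'-E\ >\ f'(v,x)-\delta/2 .$$
Using the same $F$ at scale $j+1$ in (8), Lemma 9(a) gives
$$f(v,x-2^{j+1})\ \le\ f'(v,x-2^{j+1})\ \le\ f'(v,x)-\delta .$$
So $f(v,\cdot)$ rises by more than $\delta/2$ between $x-2^{j+1}$ and $x$. Both points lie in the search range. The round has therefore added an anchor in $(x-2^{j+1},x]$, as claimed. In particular, (7) holds for our $F$, $j$, $v$ and $x$.

Now put $b=(J-j)\delta+E'+\alpha|x|+\alpha W$, so that $b\ge E'$. Whenever $|y-x|\le W$,
$$g(u,y)\ \le\ f'(u,y)+E'+\alpha|y|\ \le\ \Phi_jF(u,y)+b .$$
Applying $T$ at $(v,x)$ and using (7), we obtain
$$g(v,x)=Tg(v,x)\ \le\ T\Phi_jF(v,x)+\gamma b\ \le\ \Phi_jF(v,x)+\alpha+\gamma b .$$
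On the other hand, $g(v,x)=\Phi_jF(v,x)+b-\alpha W$ by the choice of $(v,x)$. Hence $(1-\gamma)b\le\alpha+\alpha W$. By (5), $E'\le b\le\delta$, a contradiction. ∎

*Proof of Theorem 8.* Initially $\operatorname{err}(A)\le1$, so Lemma 11 gives $\operatorname{err}(A)\le\delta$ at the end. By (5) and (9),
$$g(v_0,x_0)-2\delta\ \le\ f_A(v_0,x_0)\ \le\ g(v_0,x_0)+J\delta .$$
The error is thus at most $\varepsilon$. There are $O(n/\delta^2)$ anchors and $O(nJ/\delta^2)$ evaluations of $f_A$. By Lemma 10, the running time is polynomial. ∎

**Corollary 12.** *In a one-player game, the player has a pure $\varepsilon$-optimal strategy whose $k$-th step is computable in time polynomial in $\|G\|$, $\log(c+2)$, $1/\varepsilon$ and $k$.*

*Proof.* At step $k$, estimate the value of each successor configuration within $\varepsilon/(8k^2)$ and take the best. The total loss is at most $\sum_k\varepsilon/(4k^2)<\varepsilon/2$.

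$\mathsf{Max}$ applies this rule to $\mathrm{val}$. The expectation of $\mathrm{val}$ then stays above $\mathrm{val}(v_0,c)-\varepsilon/2$. Since $\mathrm{val}$ vanishes at ruin, she survives with at least this probability.

$\mathsf{Min}$ applies the rule to $r_\gamma$, with $\gamma$ given by Corollary 7 for $\varepsilon/2$. Iterating (1) shows that the time $\tau$ of ruin satisfies $\mathbb E\gamma^\tau\ge r_\gamma(v_0,c)-\varepsilon/2\ge r(v_0,c)-\varepsilon$. ∎

Fixing an explicitly given finite-memory strategy in a random-turn game leaves a one-player game. Theorem 8 therefore also approximates what any such strategy guarantees against an unrestricted opponent.

## 5 High-Precision Approximation

We now let $\varepsilon$ be written in binary. The upper bounds are proved in Section 5.1 and the lower bounds in Section 5.2.

**Theorem 13.** *With $\varepsilon$ in binary, approximating the value is*

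*(a) **PSPACE**-complete for unary weights, in games with only $\mathsf{Max}$, games with only $\mathsf{Min}$, two-player games and random-turn games;*

*(b) **EXPTIME**-complete for binary weights, in two-player games and random-turn games.*

### 5.1 Membership in PSPACE and EXPTIME

For (b), take $t$ from Theorem 4 for $\varepsilon/2$ and compute $r^t(v_0,c)$ by backward induction. This involves exponentially many rationals, each with exponentially many bits.

For (a), take $\gamma$ from Corollary 7 for $\varepsilon/4$, and let $\mathcal B$ be the operator on the right of (1). Choose a power $\xi$ of $\frac12$ with $\xi\le\varepsilon(1-\gamma)/8$, and an integer $R$ with $\gamma^{R/W}<\xi$, such that $1/\xi$ and $R$ are exponential.

Call $f\colon V\times\mathbb Z\to[0,1]$ a *certificate* if:

- its values are multiples of $\xi$;
- it equals $1$ at negative energies and $0$ at energies above $R$;
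- $\|f-\mathcal Bf\|_\infty\le2\xi$.

By (2), rounding $r_\gamma$ down gives a certificate. Since $\mathcal B$ is a $\gamma$-contraction, every certificate is within $2\xi/(1-\gamma)\le\varepsilon/4$ of $r_\gamma$. So it suffices to test whether some certificate has $1-f(v_0,c)\ge\theta$.

A nondeterministic machine can guess $f$ one energy level at a time and check it while storing only $2W+1$ consecutive levels. For unary weights this takes polynomial space, and Savitch's theorem gives the claim.

### 5.2 Hardness

We use an intermediate model that can test a counter for equality with zero.

A *ticking game* is an unweighted stochastic game graph in which some nodes are *ticks*, and every cycle contains a tick. A tick has one successor and a positive integer duration, and it may be *accepting*. The play starts with a budget $N\ge1$. At a tick of duration $d$ with remaining budget $b\ge d$, the budget drops by $d$. If $b<d$, the play ends, and it is accepted exactly when $b=0$ and the tick is accepting. $\mathsf{Max}$ maximises the probability of acceptance.

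**Lemma 14.** *Given a ticking game of value $z$, its budget $N$ and a rational $\kappa\in(0,1)$, one can compute in polynomial time an energy game and a rational $\zeta>0$ with*
$$|\mathrm{val}(v_0,N)/\zeta-N-z|\le\kappa/4.$$
*The energy game can be chosen to have the same controlled nodes, or to be a random-turn game. If all durations are $1$, its weights lie in $\{-1,0\}$.*

*Proof.* Let $D$ be the largest duration and put $\zeta=\kappa/(8DN(N+1))$. Replace each tick of duration $d$ by a random node that behaves as follows.

- With probability $1-\zeta d$, the play loses $d$ units of energy and continues.
- For each $k\in\{1,\dots,d\}$, with probability $\zeta$ the play takes *exit $k$*. It loses $k$ units and enters a sink of weight $0$.
- As an exception, exit $1$ of an accepting tick costs nothing.

All other nodes have weight $0$. A uniform loss in $\{1,\dots,d\}$ needs only an acyclic gadget with $O(1+\log d)$ nodes. For even $d$, lose $d/2$ with probability $\frac12$, and then recurse on $d/2$. For odd $d$, lose $d$ and stop with probability $1/d$, and otherwise recurse on $d-1$. At an accepting tick, branch off exit $1$ first. The remaining exits lose $1$ and then use the gadget for $d-1$.

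$\mathsf{Max}$ survives exactly when the play takes an exit that she can afford. Along a play of the ticking game, there are $N+1$ affordable exits if the play is accepted and $N$ otherwise. Each is taken with probability between $\zeta(1-\zeta N)$ and $\zeta$. Hence
$$0\le N+z-\mathrm{val}(v_0,N)/\zeta\le\zeta N(N+1)\le\kappa/8 .$$

To obtain a random-turn game, first split the random nodes so that each has at most two successors. Every play is then ruined or in the sink within $H=(N+2)|V|$ steps. Round the probabilities to $B$ bits, and replace each random node by a chain of fair binary nodes. A random-turn node with two successors and a fair coin takes the average of their values, so it simulates a fair binary node. Give each controlled node to its owner with probability $1-2^{-B}$. By backward induction, the value changes by at most $H2^{-B}$. This is at most $\zeta\kappa/8$ for a polynomially bounded $B$. ∎

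Thus, distinguishing $z=1$ from $z\le1-\kappa$ reduces to the gap problem with $\varepsilon=\zeta\kappa/4$.

*Hardness for binary weights.* A *countdown game* has transitions $(s,d,s')$ with positive integer durations $d$ in binary. From state $s$ with budget $b$, the first player picks an available duration $d\le b$. The second picks a transition from $s$ with that duration, and the budget drops by $d$. The first player wins if the budget reaches $0$. Deciding the winner is **EXPTIME**-complete [14].

We model a round by a $\mathsf{Max}$ node, an accepting tick of the chosen duration, and a $\mathsf{Min}$ node. Self-loops of duration $N+1$ remove dead ends. This ticking game has value $1$ if the first player wins and $0$ otherwise. With Lemma 14, this proves Theorem 13(b).

*Hardness for unit weights.* Here we must do without an opponent. Chance takes over that role, so it must expose a false claim with probability $2^{-\mathrm{poly}}$ although plays are exponentially long.

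**Lemma 15.** *From a quantified Boolean formula one can compute in polynomial time a rational $\kappa>0$ and a ticking game, with unit durations and no $\mathsf{Min}$ nodes, whose value is $1$ if the formula is true and at most $1-\kappa$ otherwise.*

*Proof.* We first translate the formula into a temporal property of the budget $b\in\mathbb N$. Properties are built from atoms "$b\bmod p\in S$" using $\wedge$, $\vee$ and two further operators:

- $\mathsf X\chi$ holds at $b$ if $b\ge1$ and $\chi$ holds at $b-1$;
- $\chi\,\mathsf U\,\psi$ holds at $b$ if $\psi$ holds at some $b'\in[0,b]$ and $\chi$ holds throughout $(b',b]$.

Let the input be $Q_mx_m\cdots Q_1x_1\,\phi$, with $m\ge1$ and $\phi$ in conjunctive normal form. Let $M_i$ be the product of the first $i$ primes, with $M_0=1$. The property $D_i$, "$M_i$ divides $b$", is a conjunction of atoms. Its negation $\overline D_i$ is a disjunction of atoms.

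Call $(kM_i,(k+1)M_i]$ an *$i$-interval*. At $b\ge1$, declare $x_i$ true if $b$ lies in the lowest $(i-1)$-interval of its $i$-interval. The two literals are expressed by
$$
x_i=\mathsf X(\overline D_{i-1}\,\mathsf U\,D_i),\qquad
\neg x_i=\mathsf X\big(\overline D_{i-1}\,\mathsf U\,(D_{i-1}\wedge\overline D_i)\big).
$$
Let $\psi_0$ be $\phi$ with these substitutions, and put
$$\psi_i=\psi_{i-1}\ \circ_i\ \mathsf X\big(\overline D_i\,\mathsf U\,(D_{i-1}\wedge x_i\wedge\psi_{i-1})\big),$$
where $\circ_i$ is $\vee$ if $Q_i=\exists$ and $\wedge$ otherwise.

Let $b$ be a positive multiple of $M_i$. The first operand evaluates $\psi_{i-1}$ at $b$, where $x_i$ is false. The only possible witness for the second operand is $b-M_i+M_{i-1}$, where $x_i$ is true. Both points lie in the same $i$-interval, so they agree on $x_{i+1},\dots,x_m$. By induction, $\psi_i$ holds at $b$ exactly when $Q_ix_i\cdots Q_1x_1\phi$ is true under those values. So $\psi_m$ holds at $N=M_m$ exactly when the input is true. With shared subformulas, $\psi_m$ has polynomial size.

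We now build the game, with one node for each subformula and $\rho=1/(2N)$.

- An atom "$b\bmod p\in S$" enters a cycle of $p$ ticks. The tick reached after $k$ decrements is accepting if $k\bmod p\in S$.
- A disjunction is a $\mathsf{Max}$ node, and a conjunction is a fair random node.
- $\mathsf X\chi$ is a non-accepting tick that leads to $\chi$.
- At $\chi\,\mathsf U\,\psi$, $\mathsf{Max}$ moves either to $\psi$ or to a random node. That node leads to $\chi$ with probability $\rho$. Otherwise it leads through a non-accepting tick back to $\chi\,\mathsf U\,\psi$.

If a subformula holds at the current budget, $\mathsf{Max}$ secures acceptance by following witnesses. We claim that if a subformula of depth $h$ fails at $b\le N$, then every strategy is rejected with probability at least $(\rho/2)^h$.

Only the case of $\mathsf U$ needs an argument. Let $\ell$ be the inductive bound for its operands. Let $b'\le b$ be the largest point where $\chi$ fails, or $0$ if there is none. Then $\psi$ fails throughout $[b',b]$. At budget $b'$, either move leads to rejection with probability at least $\rho\ell$. Each step up from $b'$ reduces this bound by a factor of at most $1-\rho$. Since $(1-\rho)^N\ge\frac12$, the claim follows.

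We take $\kappa=(\rho/2)^h$, where $h$ is the depth of $\psi_m$. This number has polynomial bit size. ∎

Lemmas 14 and 15 prove hardness in Theorem 13(a) for games with only $\mathsf{Max}$, for two-player games and for random-turn games. For games with only $\mathsf{Min}$, give all controlled nodes to $\mathsf{Min}$ and swap accepting with non-accepting ticks. With unit durations every play ends at budget $0$, so the value $z$ becomes $1-z$, and Lemma 14 applies again. This completes the proof of Theorem 13.

## 6 Discussion

One-player stochastic energy games can be approximated to any inverse-polynomial error in polynomial time, while computing polynomially many bits of their value is **PSPACE**-hard. For random-turn energy games, high-precision approximation is **PSPACE**-complete or **EXPTIME**-complete, depending on the encoding of the weights.

We have not obtained a fully polynomial scheme for two players. Such a scheme would in particular approximate simple stochastic games. Our method uses the convexity of $T$ in Lemmas 9(c) and 10, and convexity fails when both players have choices. It is also open whether high-precision approximation is **EXPTIME**-hard for one player with binary weights. Finally, our scheme relies on the ellipsoid method, and a practical way to solve the relaxation remains to be found.

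## A Missing Proof for Section 3

*Proof of Lemma 6.* Fix the strategy from Fact 2 of $\mathsf{Max}$ for part (a), and of $\mathsf{Min}$ for part (b). In each case we obtain an MDP on $V$. We first collect what the two parts share.

**Internal steps.** The maximal end components (MECs) of the MDP have disjoint node sets. Call a step *internal* if its choice belongs to a MEC. Contracting each MEC to a state and deleting its choices leaves no end component. By the numbering in the proof of Lemma 5(a), from any history there is probability at least $q^n$ that fewer than $n$ further non-internal steps occur. Their expected number is therefore at most $nq^{-n}$. With $K=\lceil4nq^{-n}/\varepsilon\rceil$, the probability of $K$ or more non-internal steps is at most $\varepsilon/4$.

**Recurrent classes.** A *class* is a recurrent class of a pure memoryless strategy. In a class, the weights of successive excursions from a node are independent and identically distributed. By the law of large numbers and the Chung–Fuchs theorem, $\mathit{Down}$ has probability $1$ if the mean weight is negative, or if it is zero and some cycle has non-zero weight. We call such a class *falling*. In every other class, $\mathit{Down}$ has probability $0$. A player can reach any class in a MEC almost surely from any node of that MEC.

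**Potentials.** For $h\colon V\to\mathbb Q$, the *increment* of an edge $(v,u)$ is $w(v)+h(u)-h(v)$. The *drift* of a choice is its expected increment. The cone of stationary flows on the choices of a MEC is generated by the stationary measures of its classes. Linear programming duality and strict complementarity [19] therefore give the following.

- If all classes of a MEC have non-positive mean, some $h$ makes all drifts in the MEC non-positive.
- If all have non-negative mean, some $h$ makes all drifts in the MEC non-negative, with zero drift only for choices in classes of mean zero.

In both cases $h$ can be chosen with polynomial bit size. In the second case, take a relative interior point of the polyhedron of feasible $h$. Below, $B$ is an exponential integer with $B\ge W+2\max|h|$ such that all non-zero increments and drifts have absolute value at least $1/B$.

**Part (a).** Call a MEC *bad* if it contains a falling class. Under any strategy of $\mathsf{Min}$, a bad MEC is reached from $v$ with probability at most $\nu(v)$. Otherwise he could achieve $\mathit{Down}$ with larger probability against an optimal strategy of $\mathsf{Max}$.

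In any other MEC, take $h$ from the second case above. A class of mean zero now has only cycles of weight zero. On such a class, $w(v)=h'(v)-h'(u)$ along all edges $(v,u)$, for some $h'$. Its drifts are non-negative and average to zero, so they all vanish. Hence $h-h'$ is harmonic on the class and therefore constant. All increments on the class are thus zero.

So each choice of the MEC either has only zero increments or has drift at least $1/B$. Put $\lambda=B^{-3}$. Since increments are bounded by $B$ and $e^{-y}\le1-y+y^2$ for $|y|\le1$, the process $\exp(-\lambda(e_k+h(v_k)))$ is a supermartingale during internal steps in this MEC.

Let $x=\lceil B+B^3\ln(2K/\varepsilon)\rceil$. By the maximal inequality, a maximal run of such steps falls more than $x$ below its initial energy with probability at most $\varepsilon/(2K)$. Put $N=K(x+W)$. Ruin from credit $N$ requires a visit to a bad MEC, or $K$ non-internal steps, or such a fall in one of the first $K$ runs. Its probability is at most $\nu(v)+\varepsilon/4+\varepsilon/2$.

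**Part (b).** Call a MEC *safe* if it contains a class that is not falling. Under any strategy of $\mathsf{Max}$, a safe MEC is reached from $v$ with probability at most $1-\nu(v)$. On each other MEC take $h$ from the first case above, and put $h=0$ elsewhere. Let $m_k$ count the non-internal steps up to time $k$, and define
$$Y_k=e_k+h(v_k)+B+2B(K-m_k),\qquad Z=4Y_0/\varepsilon .$$
Let $\tau$ be the first time at which the play is ruined, is in a safe MEC, has $m_k=K$, or has $Y_k\ge Z$. Up to time $\tau$, the process $Y$ is a supermartingale with values in $[0,Z+B]$, and every non-internal step lowers it by at least $B$. In particular, it reaches $Z$ with probability at most $\varepsilon/4$.

Consider the choices of unsafe MECs whose increments are all zero. They contain no end component, since a class inside it would not be falling. By Lemma 5(a), with probability at least $q^{n+1}$, the next $n+1$ steps contain $\tau$ or change $Y$ by at least $1/B$ in a single step. Lemma 5(b), applied to $Z+B-Y$, gives an exponential bound on $\mathbb E\tau$. Hence $\Pr(\tau>t)\le\varepsilon/4$ for an exponential $t$.

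Ruin therefore occurs within $t$ steps with probability at least $1-(1-\nu(v))-3\varepsilon/4\ge\nu(v)-\varepsilon$. ∎
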